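# Point sets in $\mathbb R^d$ with no convex hole of size $3.214^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h(d)$ be the largest $\ell$ such that every sufficiently large set in general position in $\mathbb R^d$ contains the vertices of an empty convex polytope with $\ell$ vertices. Bukh, Chao and Holzman proved $h(d)=O(4^d d\log d)$. We prove $h(d)\le(2E+o(1))^d$, where $E=\sum_{i\ge1}1/(2^i-1)$ is the Erdős–Borwein constant, so that $2E=3.21339\ldots$. The base $2E$ is exact for our construction, and no Horton-type construction from almost nets has base below $3$.

## 1. Introduction

An *$\ell$-hole* in a finite set $A\subset\mathbb R^d$ is a set of $\ell$ points of $A$ in convex position whose convex hull has no point of $A$ in its interior. Horton [7] constructed arbitrarily large planar sets in general position with no $7$-hole. Valtr [9] proved
$$2d+1\le h(d)\le d^{d+o(d)}.$$
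Bukh, Chao and Holzman [3] improved the upper bound to $2^{7d}$. Using the almost nets of Bukh and Chao [2], they improved it further to
$$h(d)=O(4^d d\log d).$$
To my knowledge this is the best previous bound for large $d$; see also [4, 8]. We improve it by an exponential factor. Throughout,
$$E=\sum_{i\ge1}\frac1{2^i-1}=1.60669\ldots,\qquad \beta=2E=3.21339\ldots .$$

**Theorem 1.** *For all sufficiently large $d$,*
$$h(d)\le \beta^d\,2^{13\sqrt{d\log_2 d}}.$$
*In particular, $h(d)=O(3.214^d)$.*

In Section 7 we show that the sets used for Theorem 1 do contain holes of size $\beta^d/d^{O(1)}$. We also show that any almost net with parameter $2^{o(d)}$, embedded in the Horton manner, has holes of size $3^{d-o(d)}$. For such sets this strengthens the barrier $2^d$ stated in [3].

**Outline.** The base $4$ in [3] has two sources. A putative hole is halved once per coordinate. The blocking point is then sought in a single box, which is half as long in each coordinate as a box containing the surviving points.

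We use exponentially many boxes at once, which replaces the second factor $2$ by $E$. Each box may be too small to be sure of containing a point. However, many of them lie in the convex hull of a small sample of the hole. We construct a point set that meets every such union of boxes whose volume is large compared with the size of the sample.

The embedding in Section 2 and the halving in Section 4 are versions of those in [3], which build on [7, 9]. The polynomial net in Section 3 is essentially Faure's [5]. The idea of randomizing a net periodically, so that only boundedly many local patterns occur, comes from Bukh and Chao [1, 2]. The sampling step is in the spirit of $\varepsilon$-net arguments [6].

**Conventions.** The dimension $d$ is sufficiently large, and $s=d-1$. Let $\Sigma=\{0,1\}^m$, ordered lexicographically. Let $\mu$ be the uniform probability measure on $\Sigma$ or on a power of $\Sigma$.

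The *dyadic interval* $[w]$ consists of the strings with prefix $w$. Its *depth* is the length of $w$. If $C$ is a dyadic interval of positive depth, its *parent* $\widehat C$ is the dyadic interval of twice its size containing it. A *box* is a product of $d$ dyadic intervals.

## 2. Certified boxes

Let $C=C_1\times\dots\times C_d$ be a box whose factors have positive depth. A set $U\subseteq\Sigma^d$ *certifies* $C$ if for each $k\le d$ it contains two *witnesses* $u^{k,-},u^{k,+}$ such that

* their $i$-th coordinates lie in $\widehat C_i$ for all $i<k$;
* the $k$-th coordinate of $u^{k,-}$ is below $C_k$, and that of $u^{k,+}$ is above $C_k$.

Write $z_{k,j}$ for the $j$-th bit of $z_k$, and define $\Phi:\Sigma^d\to\mathbb R^d$ by
$$\Phi(z)_k=\sum_{j=1}^m z_{k,j}\,\varepsilon_k^{\,j}.$$
Here $\varepsilon_d,\varepsilon_{d-1},\dots,\varepsilon_1\in(0,1/3)$ are chosen in this order, each sufficiently small in terms of $m$, $d$ and the earlier choices.

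**Lemma 2.** *If $U$ certifies $C$ and $y\in C$, then $\Phi(y)$ is in the interior of $\operatorname{conv}\Phi(U)$.*

*Proof.* There are finitely many choices of $C$, $y$ and the witnesses, so it suffices to treat one. Let $\Phi^k$ consist of coordinates $k,\dots,d$ of $\Phi$, and let $U_k=\{u^{i,\pm}:i\ge k\}$. We show by downward induction that $\Phi^k(y)$ is interior to $\operatorname{conv}\Phi^k(U_k)$. For $k=d$ this holds because the embedding preserves order.

Let $k<d$ and let $t$ be the depth of $C_k$. By symmetry, assume that $C_k$ is the upper half of $\widehat C_k$. Put $\xi(u)=(\Phi(u)_k-\Phi(y)_k)/\varepsilon_k^t$. As $\varepsilon_k\to0$:

* $\xi(u)$ tends to $0$ or $-1$ for each $u\in U_{k+1}$;
* $\xi(u^{k,-})$ tends to $-1$ or $-\infty$;
* $\xi(u^{k,+})$ tends to $+\infty$.

By induction, for either sign, $\Phi^{k+1}(y)$ is a convex combination of $\Phi^{k+1}(U_{k+1}\cup\{u^{k,\pm}\})$ with positive weight on $u^{k,\pm}$. The weights do not depend on $\varepsilon_k$. For small $\varepsilon_k$, these two combinations give points of $\operatorname{conv}\Phi^k(U_k)$ that differ from $\Phi^k(y)$ only in coordinate $k$, one strictly above and one strictly below.

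So $\Phi^k(y)$ is in the hull, and any linear functional maximized over the hull at $\Phi^k(y)$ is independent of coordinate $k$. By induction such a functional is zero. Hence $\Phi^k(y)$ is interior. ∎

## 3. The point set

Choose $q=2^g$ with $d\le q<2d$, and put
$$R=5d,\qquad r=gR=O(d\log d),\qquad p=q^{-3d},\qquad T=d^4 .$$
Let $N$ be arbitrarily large in terms of $d$, and set $m=gN$. Identify $\mathbb F_q$ with $\{0,1\}^g$, so that an element of $\Sigma$ consists of $N$ *digits* from $\mathbb F_q$.

### The ambient net

Fix distinct nonzero $\alpha_1,\dots,\alpha_s\in\mathbb F_q$. Let $\Lambda$ be the set of polynomials in $\mathbb F_q[x]$ of degree less than $N$. We regard $f\in\Lambda$ as a point of $\Sigma^d$ as follows. For $k\le s$, coordinate $k$ lists the coefficients of $f$ in powers of $x-\alpha_k$, starting with the constant term. Coordinate $d$ lists the ordinary coefficients, starting with that of $x^{N-1}$. Distinct points of $\Lambda$ differ in every coordinate. Put $n=p|\Lambda|$.

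A *basic box of order $a$* prescribes the first $a_k$ digits of each coordinate $k$, where $\sum_k a_k=a$. If $a\le N$, the Chinese remainder theorem shows that its points in $\Lambda$ are
$$f_0+\varphi\prod_{k\le s}(x-\alpha_k)^{a_k},\qquad \deg\varphi<N-a,\tag{1}$$
for some $f_0$. There are $q^{N-a}$ of them. Consequently, for every box $B$,
$$|\Lambda\cap B|=|\Lambda|\mu(B)\ \text{ if }|\Lambda|\mu(B)\ge q^d,\qquad |\Lambda\cap B|\le q^d\ \text{ otherwise.}\tag{2}$$
For the first statement, round the depths up to multiples of $g$. This splits $B$ into basic boxes of order at most $N$. For the second, enlarge $B$ until $|\Lambda|\mu(B)=q^d$.

### Windows

A *window* is a basic box $W=W_1\times\dots\times W_d$ of order $N-R$. Rounding depths down to multiples of $g$ shows that
$$\text{every box $B$ with $|\Lambda|\mu(B)\le q^{4d}$ lies in a window.}\tag{3}$$
The *local bits* of an element of $W_k$ are the $r$ bits following the prefix that defines $W_k$. A basic box of order $N$ contains just one point of $\Lambda$, so
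$$\text{distinct points of $\Lambda\cap W$ have different local bits in every coordinate.}\tag{4}$$
A *local interval* is a dyadic subinterval of $W_k$ whose depth exceeds that of $W_k$ by at least $1$ and at most $r$. A *local box* is a product of local intervals.

A *test set* in $W$ is obtained as follows. For each $k\le s$, choose at most $r$ disjoint local intervals in $W_k$, and give each an integer label in $[1,2^r]$. Let $L_k(z_k)$ be the label of the interval containing $z_k$, or $\infty$ if there is none. Choose a real number $L$ and an interval $I\subseteq W_d$ that is a union of local intervals. The test set is
$$\Big\{z\in W:\ z_d\in I,\ \prod_{k\le s}L_k(z_k)\le L\Big\}.$$

**Lemma 3.** *There is a set $X\subseteq\Lambda$ with the following properties.*

**(X1)** *Every box $B$ with $n\mu(B)\ge T$ meets $X$.*

**(X2)** *Every test set $A$ satisfies $|X\cap A|\le 2n\mu(A)+2T$.*

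**(X3)** *Let $j\ge1$ be an integer, let $W$ be a window, and let $Z\subseteq\Lambda$ have at most $j$ points. Let $H$ be the union of the local boxes of $W$ certified by $Z$. If $p|\Lambda\cap H|\ge Tj$, then $H$ meets $X$.*

*Proof.* Select each residue modulo $x^R$ independently with probability $p$. Let $X$ consist of the polynomials in $\Lambda$ whose residue is selected.

Since each $\alpha_k$ is nonzero, (1) shows that reduction modulo $x^R$ is an affine bijection from $\Lambda\cap W$ onto the set of residues, for every window $W$. The map sending a residue to the local bits of the corresponding point is therefore an affine map $\mathbb F_q^R\to\mathbb F_q^{dR}$. Call it the *chart* of $W$. There are at most $q^{dR(R+1)}\le2^{2dr^2}$ charts, regardless of $N$.

Let $A\subseteq W$ be defined by a condition on local bits. The random variable $|X\cap A|$ depends only on the chart and the condition. It is binomial with mean $\nu=p|\Lambda\cap A|$. Thus
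$$\Pr(|X\cap A|=0)\le e^{-\nu},\qquad \Pr(|X\cap A|\ge2\nu+T)\le e^{(e-1)\nu-2\nu-T}\le e^{-T}.$$
We count the relevant conditions for a fixed chart.

For (X1), shrink $B$ so that $T\le n\mu(B)<2T$. By (3) it lies in a window, and by (2) it has $\nu\ge T$. Since $|\Lambda|\mu(B)\ge1$, it is defined within the window by local bits. There are at most $2^{(r+1)d}$ such conditions.

For (X2), we may take $L$ to be an integer in $[0,2^{rs}]$. There are then at most $(2^{2r+1})^{rs}\,2^{2r}(2^{rs}+1)\le2^{4dr^2}$ conditions. A test set is a disjoint union of at most $2r^d$ boxes. Hence (2) gives $\nu\le n\mu(A)+2p(rq)^d\le n\mu(A)+1$.

For (X3), record for each point of $Z$ and each $k$ whether its $k$-th coordinate is below, above or inside $W_k$. In the last case also record the local bits. These data determine the condition defining $H$, so there are at most $(2^r+2)^{dj}$ conditions.

The total failure probability is at most
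$$2^{2dr^2}\Big(2^{(r+1)d}e^{-T}+2^{4dr^2}e^{-T}+\sum_{j\ge1}(2^r+2)^{dj}e^{-Tj}\Big).$$
This is less than $1$, because $dr^2=o(T)$. ∎

Fix such an $X$. By (X1) we have $|X|\ge n/(2T)$, which tends to infinity with $N$. Put
$$b=\big\lceil\sqrt{d\log_2d}\,\big\rceil,\qquad Q=2^{b+1}.$$
Then $Q$ grows faster than any power of $d$, and $(b+2)^{s/b}\le d^{d/b}\le Q$.

**Proposition 4.** *Every $U\subseteq X$ with $|U|=\lceil Q^{12}\beta^s\rceil$ certifies a box that meets $X$.*

*Proof of Theorem 1 from Proposition 4.* By Lemma 2, every $\lceil Q^{12}\beta^s\rceil$ points of $\Phi(X)$ have a point of $\Phi(X)$ in the interior of their convex hull. This property survives a small perturbation into general position. Hence
$$h(d)<Q^{12}\beta^s\le\beta^d2^{13\sqrt{d\log_2d}}.\qquad∎$$

In Sections 4–6 we prove Proposition 4. Suppose for a contradiction that $U\subseteq X$ has the stated size and certifies no box that meets $X$.

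## 4. Cells and localization

### Cells

Let $a^-<a^+$ be elements of $\Sigma$ with longest common prefix $v$. The open interval $(a^-,a^+)$ is partitioned by its maximal dyadic subintervals, which we call its *cells*. They lie on two *sides*.

* Side $0$ consists of the intervals $[w1]$ such that $v0$ is a prefix of $w$ and $w0$ is a prefix of $a^-$.
* Side $1$ consists of the intervals $[w0]$ such that $v1$ is a prefix of $w$ and $w1$ is a prefix of $a^+$.

Cells on one side have distinct depths. Their parents are nested and contain the endpoint of that side. Write $D\preceq C$ if $D$ and $C$ are on the same side and $\mu(D)\le\mu(C)$. In that case $D\subseteq\widehat C$. Define
$$M(D)=\sum_{C\succeq D}\mu(C),\qquad \rho(C)=\mu(C)\sum_{D\preceq C}\frac{\mu(D)}{M(D)^2}.$$
On one side, the values of $M$ differ by a factor less than $2$. If $D$ is the $i$-th largest cell on its side, then $M(D)\ge(2^i-1)\mu(D)$. Exchanging the order of summation therefore gives, on each side,
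$$\sum_C\rho(C)=\sum_D\frac{\mu(D)}{M(D)}\le E.\tag{5}$$
This is the source of the constant in Theorem 1.

### Splitting $U$

We define sets $V_\tau$ for binary words $\tau$ of length at most $s$. Start with $V_\varnothing=U$. Suppose $\tau$ has length $k-1$, where $k\le s$.

If $|V_\tau|\le1$, put $V_{\tau0}=V_\tau$ and $V_{\tau1}=\emptyset$. Otherwise, let $a^-<a^+$ be the extreme $k$-th coordinates in $V_\tau$, with longest common prefix $v$. For $i\in\{0,1\}$ put
$$V_{\tau i}=\{u\in V_\tau:u_k\in[vi]\}.$$
If $|V_{\tau i}|\ge2$, then side $i$ of $(a^-,a^+)$ has a cell. Let $G_{\tau i}$ be the largest one. Its parent $\widehat G_{\tau i}\subseteq[vi]$ contains the $k$-th coordinates of all points of $V_{\tau i}$.

**Lemma 5.** *In this notation, let $c^-<c^+$ be $k$-th coordinates of points of $V_\tau$, and fix a side of $(c^-,c^+)$. There is an $i\in\{0,1\}$ such that the parents of all cells on this side lie in $[vi]$. If $|V_{\tau i}|\ge2$, they also lie in $\widehat G_{\tau i}$.*

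*Proof.* If $c^-$ and $c^+$ lie in the same $[vi]$, then both lie in the dyadic interval $\widehat G_{\tau i}$, and so do the parents of all cells of $(c^-,c^+)$.

Otherwise their longest common prefix is $v$. A cell on side $i$ of $(c^-,c^+)$ is then a dyadic subinterval of $(a^-,a^+)\cap[vi]$. It lies in a cell on side $i$ of $(a^-,a^+)$, and its parent lies in the parent of that cell. ∎

Write $\tau|k$ for the prefix of $\tau$ of length $k$.

**Lemma 6.** *Let $\tau\in\{0,1\}^s$ and $|V_\tau|\ge2$. Then $V_\tau$ is covered by two windows, each satisfying $W_k\supseteq\widehat G_{\tau|k}$ for all $k\le s$.*

*Proof.* Let $t^-<t^+$ be the extreme last coordinates in $V_\tau$, and let $J$ be a cell of $(t^-,t^+)$. The box $G_{\tau|1}\times\dots\times G_{\tau|s}\times J$ is certified by $U$: for coordinate $k$, take as witnesses the points of $V_{\tau|(k-1)}$ with extreme $k$-th coordinates. So this box misses $X$, and by (X1) its measure is less than $T/n$. The box
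$$B=\widehat G_{\tau|1}\times\dots\times\widehat G_{\tau|s}\times\widehat J$$
thus has $|\Lambda|\mu(B)<2^dT/p\le q^{4d}$. By (3), it lies in a window. The same conclusion holds if $\widehat J$ is replaced by a singleton, since then $|\Lambda|\mu(B)\le1$.

Finally, $[t^-,t^+]$ is covered by two intervals of these kinds. On each side, take the parent of the largest cell, or the endpoint if that side has no cell. ∎

Fix these two windows for each such $\tau$.

## 5. A random choice of cells

Put $\delta=Q^{-2}$. Choose $u\in U$ uniformly at random. We define a process that, unless it stops, passes through states $\omega_0,\omega_1,\dots,\omega_s$. A state is the list of everything recorded so far, and $\omega_0$ is the empty list. We only consider states that occur with positive probability.

For a state $\omega$, let $K_\omega(u)$ be the probability of reaching $\omega$ given $u$. Put
$$Z_\omega=\{u:K_\omega(u)>0\},\qquad \kappa(\omega)=\max_uK_\omega(u),\qquad \pi(\omega)=\frac1{|U|}\sum_uK_\omega(u).$$
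Thus $\pi(\omega)$ is the probability of reaching $\omega$.

**Step $k$, from the state $\omega=\omega_{k-1}$.**

1. Let $F^-_\omega$ and $F^+_\omega$ consist of the $\lceil\delta|Z_\omega|\rceil$ lowest and highest points of $Z_\omega$ in coordinate $k$. If $u\in F^-_\omega\cup F^+_\omega$, stop.
2. Otherwise let $c^-$ be the largest $k$-th coordinate in $F^-_\omega$, and $c^+$ the smallest in $F^+_\omega$. Let $D$ be the cell of $(c^-,c^+)$ containing $u_k$. Choose a cell $C_k\succeq D$ with probability $\mu(C_k)/M(D)$, and record it.
3. If $b$ divides $k$, also record the integer $\lfloor\log_2(K_\omega(u)\mu(C_k)/M(D))\rfloor$.

The interval $(c^-,c^+)$ depends only on $\omega$. In coordinate $k$, the cells and the functions $M,\rho$ will always refer to this interval. For $u\in Z_{\omega_k}$, with $D_i$ the cell containing $u_i$, we have
$$u_i\in\widehat C_i\quad(i\le k),\qquad K_{\omega_k}(u)=\prod_{i\le k}\frac{\mu(C_i)}{M(D_i)}.\tag{6}$$
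Put $\rho(\omega_k)=\prod_{i\le k}\rho(C_i)$. We call states after step $s$ *leaves*.

By Lemma 5 and induction, a leaf $\lambda=\omega_s$ determines a word $\tau=\tau(\lambda)\in\{0,1\}^s$ such that $Z_{\omega_k}\subseteq V_{\tau|k}$ for all $k$.

The ratio between the largest and smallest positive values of $K_\omega$ at most doubles in one step. It is below $2$ after an integer has been recorded. Therefore
$$\kappa(\omega)/Q\le K_\omega(u)\le\kappa(\omega)\qquad(u\in Z_\omega).\tag{7}$$
For the same reason, given $\omega_{k-1}$ and $C_k$, the recorded integer has at most $b+2$ possible values. Over the whole process, these choices contribute a branching factor of at most $(b+2)^{s/b}\le Q$.

We have $\kappa(\omega_k)\le\kappa(\omega_{k-1})\mu(C_k)/M(C_k)$. Applying (5) to both sides at each step, and summing over all states after step $k$, we obtain
$$\sum_{\omega_k}\kappa(\omega_k)\le Q\beta^k,\qquad \sum_{\omega_k}\rho(\omega_k)\le Q\beta^k.\tag{8}$$
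Since the cells available at a given state are disjoint, we also have:
$$\text{each point of $\Sigma^s$ lies in $C_1\times\dots\times C_s$ for at most $Q$ leaves.}\tag{9}$$

For a leaf $\lambda$ with history $\omega_0,\dots,\omega_s$ and word $\tau$, define
$$j(\lambda)=\max_{0\le k\le s}\frac{|V_{\tau|k}|}{|Z_{\omega_k}|}\in[1,|U|].$$
This measures how many samples from the sets $V_{\tau|k}$ are needed to find witnesses for $\lambda$. Call $\lambda$ *good* if
$$|Z_\lambda|\ge Q\qquad\text{and}\qquad j(\lambda)\le Q^5\beta^s\,\frac{|V_\tau|}{|U|}\,\frac{\kappa(\lambda)}{\rho(\lambda)}.\tag{10}$$

**Lemma 7.** *The process reaches a good leaf with probability at least $1/2$.*

*Proof.* We exclude five events, each of probability $O(d/Q)$.

*(a) The process stops.* By (7) and (8), it stops at step $k$ with probability at most
$$\sum_{\omega_{k-1}}\frac{2(\delta|Z_{\omega_{k-1}}|+1)\,\kappa(\omega_{k-1})}{|U|}\le2\delta Q+\frac{2Q\beta^s}{|U|}\le\frac3Q .$$

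*(b) It reaches a leaf with $|Z_\lambda|<Q$.* This has probability at most $Q\sum_\lambda\kappa(\lambda)/|U|\le1/Q$.

*(c) For some $k$, it reaches a state with $\pi(\omega_k)<\rho(\omega_k)/(Q^2\beta^k)$.* By (8), this has probability at most $1/Q$ for each $k$.

*(d) For some $k$, the word $\tau\in\{0,1\}^s$ with $u\in V_\tau$ satisfies $|V_{\tau|k}|>Q2^{s-k}|V_\tau|$.* A word of length $k$ has $2^{s-k}$ extensions of length $s$. So this has probability at most $1/Q$ for each $k$.

*(e) For some $k$, $\Gamma_s>Q\Gamma_k$.* Here
$$\Gamma_k=\frac{\rho(\omega_k)}{E^kK_{\omega_k}(u)},$$
with $\Gamma_k=0$ if the process has stopped. Given $u$ and $\omega_{k-1}$, either step $k$ stops the process, or (5) shows that the conditional expectation of $\Gamma_k$ is
$$\Gamma_{k-1}\sum_{C\succeq D}\frac{\rho(C)}E\le\Gamma_{k-1}.$$
So $(\Gamma_k)$ is a nonnegative supermartingale. By Markov's inequality, conditional on $u$ and the first $k$ steps, $\Pr(\Gamma_s>Q\Gamma_k)\le1/Q$.

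Suppose that none of these events occurs, and let $\lambda$ be the leaf reached. Using (7), then (c), then (e), we get
$$|Z_{\omega_k}|\ge\frac{|U|\pi(\omega_k)}{QK_{\omega_k}(u)}\ge\frac{|U|\Gamma_k}{Q^32^k}\ge\frac{|U|\rho(\lambda)}{Q^42^kE^s\kappa(\lambda)}.$$
Together with the exclusion of (b) and (d), this gives (10). ∎

## 6. Proof of Proposition 4

We first extend the cells of each good leaf to a box.

**Lemma 8.** *Let $\lambda$ be a good leaf, with cells $C_1,\dots,C_s$ and word $\tau$. One of the two windows for $\tau$ has a local box $B_\lambda=C_1\times\dots\times C_s\times C_d$ with the following properties.*

1. *For each $k\le d$ and each sign, at least $\delta|Z_{\omega_{k-1}}|$ points of $Z_{\omega_{k-1}}$ can serve as the witness $u^{k,\pm}$ for $B_\lambda$.*
2. $\displaystyle p|\Lambda\cap B_\lambda|\ge\frac{Q^5}{32}\,j(\lambda)\,\frac{\pi(\lambda)|U|}{|V_\tau|}.$

*Proof.* Write $Z=Z_\lambda$ and $\kappa=\kappa(\lambda)$. Of the two windows, choose $W$ so that $Y=Z\cap W$ has at least $|Z|/2$ points.

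By Lemmas 5 and 6, for $k\le s$ the parents of all cells on the side of $C_k$ lie in $W_k$. The parent $\widehat C_k$ contains the $k$-th coordinates of at least two points of $Y$. By (4), $C_k$ is therefore a local interval.

Let $A_0$ be the set of $z\in\Sigma^s$ such that each $z_k$ lies in a cell $D_k\preceq C_k$ that is a local interval, and
$$\prod_{k\le s}\frac{\mu(C_k)}{M(D_k)}\ge\frac\kappa Q .$$
Markov's inequality, applied to the square of this product, gives
$$\mu(A_0)\le\frac{Q^2}{\kappa^2}\prod_{k\le s}\ \sum_{D\preceq C_k}\frac{\mu(D)\mu(C_k)^2}{M(D)^2}=\frac{Q^2\rho(\lambda)}{\kappa^2}\prod_{k\le s}\mu(C_k).\tag{11}$$

All but at most $s$ points of $Y$ lie in $A_0\times W_d$. Indeed, by (6) and (7), a point $u\in Y$ can fail only if the cell containing some $u_k$ is too deep to be local. Then $u_k$ has the same local bits as the endpoint on the side of $C_k$. By (4), this happens for at most one point for each $k$.

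Let $F^-$ and $F^+$ consist of the $\lceil\delta|Z|\rceil$ lowest and highest points of $Y$ in coordinate $d$. Let $I$ be the set of elements of $W_d$ whose local bits are strictly above those of all points of $F^-$ and strictly below those of all points of $F^+$. By (4),
$$|X\cap(A_0\times I)|\ge|Z|/2-2\lceil\delta|Z|\rceil-s\ge|Z|/3 .$$
The set $A_0\times I$ is a test set. In coordinate $k$ it uses at most $r$ local cells $D$, and the labels $2^rM(D)/\mu(W_k)$ are integers in $[1,2^r]$. Since $|Z|\ge Q\ge24T$, property (X2) gives
$$n\mu(A_0)\mu(I)\ge|Z|/8 .$$
Choose a local interval $C_d\subseteq I$ with $\mu(C_d)\ge\mu(I)/4$. Then
$$n\mu(B_\lambda)\ge\frac{|Z|}{32\,\mu(A_0)}\prod_{k\le s}\mu(C_k).\tag{12}$$

Statement 1 follows from (6). Use the sets $F^\pm_{\omega_{k-1}}$ for $k\le s$, and the sets $F^\pm$ for $k=d$.

For statement 2, note that $A_0\subseteq\prod_{k\le s}\widehat C_k$. So (12) gives $|\Lambda|\mu(B_\lambda)\ge2^{-s}/p\ge q^d$. By (2), (11) and (12),
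$$p|\Lambda\cap B_\lambda|=n\mu(B_\lambda)\ge\frac{|Z|\kappa}{32Q^2}\cdot\frac{\kappa}{\rho(\lambda)}.$$
Here $|Z|\kappa\ge\pi(\lambda)|U|$. Also, (10) and $|U|\ge Q^{12}\beta^s$ give $\kappa/\rho(\lambda)\ge Q^7j(\lambda)/|V_\tau|$. Statement 2 follows. ∎

We now certify many of these boxes with one small sample.

The sets $V_\tau$ with $\tau\in\{0,1\}^s$ partition $U$. By Lemma 7, there is a $\tau$ with $V_\tau\ne\emptyset$ whose good leaves have total probability at least $|V_\tau|/(2|U|)$. Classify these leaves by the window in Lemma 8 and by the power of two $j$ with $j\le j(\lambda)<2j$. There are at most $2(1+\log_2|U|)\le4d$ classes. So some class $\mathcal C$, with window $W$ and parameter $j$, satisfies
$$\sum_{\lambda\in\mathcal C}\frac{\pi(\lambda)|U|}{|V_\tau|}\ge\frac1{8d}.$$
By Lemma 8,
$$\sum_{\lambda\in\mathcal C}p|\Lambda\cap B_\lambda|\ge\frac{Q^5j}{256\,d}.\tag{13}$$

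For each $k=0,\dots,s$, draw $Q^3j$ independent uniform samples from $V_{\tau|k}$. Let $Z^*\subseteq U$ be the set of all sampled points. Then $|Z^*|\le dQ^3j$.

Fix $\lambda\in\mathcal C$. Each of its $2d$ sets of possible witnesses occupies at least a fraction $\delta/(2j)$ of the corresponding $V_{\tau|k}$. Hence $Z^*$ certifies $B_\lambda$ with probability at least $1-2de^{-Q/2}\ge1/2$. We may therefore fix $Z^*$ so that the boxes it certifies account for at least half of the sum in (13).

Let $H$ be the union of the local boxes of $W$ certified by $Z^*$. By (9), each point lies in $B_\lambda$ for at most $Q$ leaves. Thus
$$p|\Lambda\cap H|\ge\frac{Q^4j}{512\,d}\ge T\cdot dQ^3j .$$
By (X3), $H$ meets $X$. So $U$ certifies a box that meets $X$, a contradiction. This proves Proposition 4 and Theorem 1. ∎

## 7. Limits of the construction

**Theorem 9.** *The following statements hold, and remain true after any sufficiently small perturbation of the embedded sets.*

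*(a) For the set $X$ constructed in Lemma 3, $\Phi(X)$ has a hole of size at least $\beta^{s}/(384d^9)$.*

*(b) Let $T_0\ge1$. Let $X\subseteq\Sigma^d$ be any set with distinct last coordinates such that $|X\cap B|\le T_0(|X|\mu(B)+1)$ for every box $B$. If $|X|$ is sufficiently large in terms of $d$, then $\Phi(X)$ has a hole of size at least $3^s/(16T_0^3)$.*

The binary $(T',\varepsilon)$-almost nets of [3] satisfy the hypothesis of (b) with $T_0=2T'$.

*Proof.* For $x\in\Sigma$, let $\ell(x)+1$ be the length of its initial run of equal bits. For $z\in\Sigma^d$, put $\ell(z)=(\ell(z_1),\dots,\ell(z_s))$, and let $|\ell(z)|$ be the sum of its entries. We compare such vectors coordinatewise.

Partition the last coordinate into dyadic intervals $J$ of a common measure $\eta$, to be chosen below. A *slab* is specified by such a $J$ and by the first bits of coordinates $1,\dots,s$. Let $S(y)$ be the set of $z$ in the slab of $y$ with $\ell(z)\ge\ell(y)$. It is a box of measure $\eta2^{-s-|\ell(y)|}$.

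In each slab, consider the vectors $\ell(y)$ of the points $y\in X$, and choose one point for each minimal vector. Let $Y$ be the set of chosen points. Then
$$X\subseteq\bigcup_{y\in Y}S(y).\tag{14}$$
Put $Y_J=\{u\in Y:u_d\in J\}$. We claim that
$$\Phi(y)\notin\operatorname{conv}\Phi(Y_J\setminus\{y\})\qquad\text{for all }y\in X.$$

Suppose that $\Phi(y)$ is such a convex combination. Then $y_d\in J$. Fix $k\le s$, and by symmetry suppose that $y_k$ begins with exactly $i\ge1$ zeros. Then $\Phi(y)_k\le2\varepsilon_k^{i+1}$, whereas $\Phi(u)_k\ge\varepsilon_k^i$ whenever $u_k\notin[0^i]$. All coordinates are nonnegative, so such points $u$ have total weight at most $2\varepsilon_k$.

Hence the points outside $S(y)$ have total weight at most $2\sum_{k\le s}\varepsilon_k$. By minimality, $S(y)$ contains at most one point $u$ of $Y_J\setminus\{y\}$. It follows that $|\Phi(y)_d-\Phi(u)_d|\le2\sum_{k\le s}\varepsilon_k$. This is impossible for small $\varepsilon_1,\dots,\varepsilon_s$, because $y_d\ne u_d$. The claim follows.

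So every $\Phi(Y_J)$ is a hole, also after a small perturbation. One of these holes has size at least $\eta|Y|$.

*Proof of (b).* We may assume that $3^s\ge8T_0^2$, since otherwise there is nothing to prove. Choose $\eta$ so that $t=|X|\eta2^{-s}$ satisfies
$$\frac{(3/2)^s}{8T_0^2}<t\le\frac{(3/2)^s}{4T_0^2}.$$
Prescribing $\ell(y)$ and the first bits of coordinates $1,\dots,s$ defines a box. The mean of $2^{-\ell(x)}$ over $\Sigma$ tends to $2/3$ as $m\to\infty$, and $2^m\ge|X|$. So, for large $|X|$, the hypothesis gives
$$\sum_{y\in X}2^{-|\ell(y)|}\le T_0|X|\big(\tfrac23+o(1)\big)^s+T_04^s\le2T_0|X|\big(\tfrac23\big)^s .$$
By (14),
$$|X|\le\sum_{y\in Y}T_0\big(t2^{-|\ell(y)|}+1\big)\le|X|/2+T_0|Y|.$$
Therefore $\eta|Y|\ge2^st/(2T_0)\ge3^s/(16T_0^3)$.

*Proof of (a).* Let $i_0=\lceil\log_2d\rceil$. For $\ell\in\{0,\dots,i_0\}^s$ put
$$w(\ell)=\prod_k2^{-\ell_k-1},\qquad \psi(\ell)=\prod_k(1-2^{-\ell_k-1})\in[2^{-s},1].$$
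Then $\sum_\ell w(\ell)/\psi(\ell)\ge(E-1/d)^s\ge E^s/3$. Split the values of $\psi$ into $d$ dyadic ranges. This gives a $\theta\in[2^{-s},1]$ for which $\mathcal L=\{\ell:\psi(\ell)\le\theta\}$ has total weight $w(\mathcal L)\ge\theta E^s/(6d)$.

Choose $\eta$ so that $t=n\eta2^{-s}$ satisfies $1/(8\theta)<t\le1/(4\theta)$. Then $1\le|\Lambda|\eta\le q^R$. Consequently
$$A_y=\{z\in S(y):\ell(z)\in\mathcal L\}$$
is a test set in a window of the form $\Sigma^s\times W_d$.

Membership in $X$ depends only on the residue modulo $x^R$. By the Chinese remainder theorem, the first $i_0+2$ bits of coordinates $1,\dots,s$ are jointly uniform on $X$, since $N$ is large. So a fraction $w(\ell)$ of $X$ has vector equal to $\ell$, and a fraction $\psi(\ell)$ has vector at most $\ell$. Hence
$$\sum_{y\in X}n\mu(A_y)=t|X|\sum_{\ell\in\mathcal L}w(\ell)\psi(\ell)\le\frac{|X|w(\mathcal L)}4 .$$
By (14) and (X2),
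$$|X|w(\mathcal L)\le\sum_{y\in Y}\big(2n\mu(A_y)+2T\big)\le\frac{|X|w(\mathcal L)}2+2T|Y|.$$
Since $|X|\ge n/(2T)$, we conclude that
$$\eta|Y|\ge\frac{2^st\,w(\mathcal L)}{8T^2}\ge\frac{\beta^s}{384\,d^9}.\qquad∎$$

Theorem 9 concerns these constructions only. The best general lower bound I know of is still Valtr's $h(d)\ge2d+1$.
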